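\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}

\title{Box spaces of extensions and clouds of points in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip\medskipamount

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Corollary}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Khukhro's theorem on coarse embeddings of box spaces of semidirect products into Hilbert space. A F{\o}lner set turns each point of the box space into a finite cloud of points in Euclidean space, and adding Gaussian noise turns the cloud into a unit vector. The argument needs neither property A nor a gluing theorem, and it applies to every co-F{\o}lner subgroup, normal or not.
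\end{abstract}

\section*{Introduction}

The purpose of this note is to give a simple proof of the following result of Khukhro \cite{Khu}.

\begin{thm}
Suppose that $\Gamma=H\rtimes G$ is finitely generated, with $H$ and $G$ residually finite and $G$ amenable. Suppose also that some box space of $H$ defined by characteristic subgroups embeds coarsely into Hilbert space. Then so does some box space of $\Gamma$.
\end{thm}

Together with the work of Arzhantseva, Guentner and \v{S}pakula \cite{AGS} on free groups, this yields many bounded geometry spaces which embed coarsely into Hilbert space although they lack Yu's property A \cite{Yu}.

\begin{definition}
A metric space $X$ is \emph{embeddable} if it has a \emph{coarse embedding} into Hilbert space, that is, a map $f$ satisfying
\[
\rho_-(d(x,y))\leq \|f(x)-f(y)\|\leq \rho_+(d(x,y))\qquad (x,y\in X)
\]
for some non-decreasing unbounded functions $\rho_\pm:[0,\infty)\to[0,\infty)$.
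\end{definition}

Given finite groups $X_i$ with left-invariant metrics and identity elements $e_i$, choose real numbers $\ell_i$ such that $\ell_{i+1}-\ell_i$ exceeds the diameters of $X_i$ and $X_{i+1}$. We metrize $\sqcup X_i$ by keeping the metric of each $X_i$ and putting
\[
d(x,y)=d(x,e_i)+|\ell_i-\ell_j|+d(e_j,y)\qquad (x\in X_i,\ y\in X_j,\ i\neq j).
\]

\begin{definition}
Let $\Lambda$ be a group with a left-invariant metric whose balls are finite, and write $|\lambda|_\Lambda=d(e,\lambda)$. A \emph{filtration} of $\Lambda$ is a decreasing sequence $\{K_i\}$ of finite index normal subgroups whose intersection is trivial. Its \emph{box space} is $\Box_{\{K_i\}}\Lambda=\sqcup\,\Lambda/K_i$, where $\Lambda/K_i$ has the metric $d(x,y)=\min\{|\lambda|_\Lambda:y=x\lambda\}$.
\end{definition}

The group $\Gamma$ will carry the word metric of an arbitrary finite symmetric generating set $S$. The subgroup $H$ may carry any left-invariant metric with finite balls, and need not be finitely generated.

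The proof in \cite{Khu} first converts amenability of $G$ into property A for its finite quotients, by a theorem of Guentner. It then adapts the extension theorem of Dadarlat and Guentner \cite{DG1} to sequences of finite groups. This involves length-preserving cross-sections, distance estimates for the associated cocycles, and a case analysis over pairs of components. The extension step can also be handled by gluing with partitions of unity \cite{DG2}, as Boucher does for free products \cite{Bou}. That route again passes through property A of the quotients.

We proceed differently. Place the cosets of $H$ in a finite quotient of $\Gamma$ far apart in Euclidean space, by a map $f$ which copies the given embedding on each coset. To a point $x$ attach the cloud $f(xF)$, where $F$ is a F{\o}lner set modulo $H$. The clouds of neighbouring points almost match, and those of distant points are far apart. Proposition \ref{Clouds}, which involves no group theory, shows that this is enough. The vector it assigns to a cloud does not depend on the order of the points, so there is nothing to glue. The whole proof consists of Proposition \ref{Clouds} and Theorems \ref{Co} and \ref{Semi}, and it quotes no result from coarse geometry. The same proposition also gives Khukhro's theorem on sequences of finite extensions (Theorem \ref{Ext}).

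The ingredients are classical. Gaussian kernels go back to Schoenberg \cite{Sch}, and summing over scales is the standard last step in constructing a coarse embedding \cite{Yu,DG1}. Square roots of probability measures are used in \cite{DG2}, among many other places. Jolissaint proved that the Haagerup property passes up from co-F{\o}lner subgroups (\cite{Jol}; see also \cite[Chapter 6]{CCJJV}), and Deprez and Li \cite{DL} proved the same for coarse embeddability of a group. Theorem \ref{Co} is the box space analogue of these results. Finally, Weighill \cite{Wei} has shown that the clouds of a fixed size in Hilbert space, with the Wasserstein metric, form an embeddable space. Here we must also allow a small proportion of the points to remain unmatched.

\section*{Basics}

By a \emph{$k$-cloud} we mean a list of $k$ points of a Euclidean space, with repetitions allowed.

\begin{Prop}\label{Clouds}
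Let $X_i$ be finite Cayley graphs. Suppose that for each $\varepsilon\in(0,1)$ there are $k\in\mathbb{N}$ and $C>0$, independent of $i$, and for each $x\in X_i$ a $k$-cloud $u_1(x),\dots,u_k(x)$ in $\mathbb{R}^{m_i}$, with the following properties.
\begin{description}
\item[$(1)$] If $x$ and $y$ are adjacent, their clouds can be reordered so that $|u_j(x)-u_j(y)|\leq C$ for at least $(1-\varepsilon)k$ values of $j$.
\item[$(2)$] For $x,y\in X_i$, the distance $\min_{j,l}|u_j(x)-u_l(y)|$ tends to infinity with $d(x,y)$, uniformly in $i$.
\end{description}
Then $\sqcup X_i$ is embeddable.
\end{Prop}

\begin{proof}
Fix $\varepsilon$ and put $t=\varepsilon/C^2$. For $v\in\mathbb{R}^m$ let $\theta_v(z)=(4t/\pi)^{m/4}e^{-2t|z-v|^2}$. Completing the square gives $\langle\theta_v,\theta_w\rangle=e^{-t|v-w|^2}$ in $L^2(\mathbb{R}^m)$. Define
\[
\Phi(x)=\Big(\frac1k\sum_{j=1}^k\theta_{u_j(x)}^2\Big)^{1/2}.
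\]
This is a unit vector, and it is unchanged by reordering the cloud. (Its square is the density of a random point of the cloud plus Gaussian noise.)

Non-negative numbers satisfy
\[
\sum_j\alpha_j\beta_j\leq\Big(\sum_j\alpha_j^2\Big)^{1/2}\Big(\sum_l\beta_l^2\Big)^{1/2}\leq\sum_{j,l}\alpha_j\beta_l .
\]
Applying this pointwise and integrating, we get, for $x,y\in X_i$,
\[
\frac1k\sum_j e^{-t|u_j(x)-u_j(y)|^2}\ \leq\ \langle\Phi(x),\Phi(y)\rangle\ \leq\ \frac1k\sum_{j,l}e^{-t|u_j(x)-u_l(y)|^2}.
\]
By (1), for adjacent $x,y$ the left side can be made at least $(1-\varepsilon)e^{-\varepsilon}\geq1-2\varepsilon$. By (2), there is an $R$ independent of $i$ such that the right side is at most $1/2$ when $d(x,y)\geq R$. Hence $\|\Phi(x)-\Phi(y)\|^2$ is at most $4\varepsilon$ in the first case and at least $1$ in the second.

Let $\Phi_n$ and $R_n\geq n$ be obtained in this way from $\varepsilon=2^{-n-2}$, and identify all the $L^2$ spaces with a single Hilbert space. For $x\in X_i$ put
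\[
\Theta(x)=\bigoplus_{n\geq1}\big(\Phi_n(x)-\Phi_n(e_i)\big).
\]
Since $\Theta(e_i)=0$ and $\sum 2^{-n}=1$, the map $\Theta$ is well defined and $1$-Lipschitz on each $X_i$. Moreover, for $x,y\in X_i$,
\[
\|\Theta(x)-\Theta(y)\|^2\geq\#\{n:R_n\leq d(x,y)\},
\]
which tends to infinity with $d(x,y)$. Finally, send $x\in X_i$ to $(\Theta(x),\ell_i)$. If $y\in X_j$ with $j\neq i$, the distance between the images of $x$ and $y$ is at most $d(x,y)$ and at least $|\ell_i-\ell_j|\geq d(x,y)/3$. So this map is a coarse embedding.
\end{proof}

\section*{Extensions}

A subgroup $H\leq\Gamma$ is \emph{co-F{\o}lner} if for every $\varepsilon>0$ there is a non-empty finite set $F\subset\Gamma$, whose elements lie in distinct left cosets of $H$, such that
\[
\#\{b\in F: sb\in FH\}\geq(1-\varepsilon)|F|\qquad\text{for all } s\in S.
\]
A normal subgroup with amenable quotient is co-F{\o}lner: lift a F{\o}lner set of the quotient to $\Gamma$.

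\begin{Thm}\label{Co}
Let $\{K_i\}$ be a filtration of a finitely generated group $\Gamma$, and let $H\leq\Gamma$ be co-F{\o}lner. If $\Box_{\{H\cap K_i\}}H$ is embeddable, then so is $\Box_{\{K_i\}}\Gamma$.
\end{Thm}

\begin{proof}
Write $\Gamma_i=\Gamma/K_i$ and regard $H_i=H/(H\cap K_i)$ as a subgroup of $\Gamma_i$. Let $f_i$ be the restriction to $H_i$ of the given embedding, with control functions $\rho_\pm$. As $H_i$ is finite, $f_i$ takes values in a Euclidean space. Take any representatives $c_1,\dots,c_p$ of the left cosets of $H_i$, and define $f$ on $\Gamma_i$ by
\begin{equation}\label{f}
f(c_\nu h)=\big(f_i(h),\ \nu\diam\Gamma_i\big)\qquad(1\leq\nu\leq p,\ h\in H_i).
\end{equation}
For $x,y\in\Gamma_i$ we have:
\begin{description}
\item[(a)] $|f(x)-f(xh)|\leq\rho_+(|h|_H)$ for every $h\in H$;
\item[(b)] $|f(x)-f(y)|$ tends to infinity with $d(x,y)$, uniformly in $i$.
\end{description}
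Property (a) is immediate. For (b), suppose $|f(x)-f(y)|\leq T$. If $x$ and $y$ lie in different cosets, then $d(x,y)\leq\diam\Gamma_i\leq T$. Otherwise $y=xh$ for some $h\in H$ with $\rho_-(|h|_H)\leq T$. There are finitely many such $h$, and the largest of their word lengths in $\Gamma$ bounds $d(x,y)$.

Given $\varepsilon$, take $F$ as in the definition above, and attach to $x\in\Gamma_i$ the $|F|$-cloud
\[
\big(f(xa)\big)_{a\in F}.
\]
We check the hypotheses of Proposition \ref{Clouds}. Condition (2) follows from (b), because $d(xa,yb)\geq d(x,y)-|a|_\Gamma-|b|_\Gamma$.

For (1), let $y=xs$ with $s\in S$. For at least $(1-\varepsilon)|F|$ elements $b\in F$ there is an $a\in F$ with $sbH=aH$, and distinct $b$ give distinct $a$. Match $f(yb)$ with $f(xa)$. We have $yb=xa\,(a^{-1}sb)$, and $a^{-1}sb$ lies in the finite set $H\cap F^{-1}SF$. By (a), the distances between matched points are bounded independently of $i$, $x$ and $s$.
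\end{proof}

\section*{Applications}

To obtain the theorem in the introduction, it remains to write down a filtration.

\begin{Thm}\label{Semi}
Let $\Gamma=H\rtimes G$ be finitely generated, with $G$ residually finite and amenable. Let $\{N_i\}$ be a filtration of $H$ by characteristic subgroups such that $\Box_{\{N_i\}}H$ is embeddable. Then $\Gamma$ has a filtration $\{K_i\}$ such that $\Box_{\{K_i\}}\Gamma$ is embeddable.
\end{Thm}

\begin{proof}
The group $G$ is countable and residually finite, so it has a filtration $\{M_i\}$. It acts on each finite group $H/N_i$, since $N_i$ is characteristic. Put
\[
L_i=M_i\cap\ker\big(G\to\Aut(H/N_i)\big),\qquad K_i=N_iL_i .
\]
An element acting trivially on $H/N_{i+1}$ acts trivially on $H/N_i$, so $\{L_i\}$ is a filtration of $G$. The set $K_i$ is the kernel of the natural homomorphism from $\Gamma$ to the finite group $(H/N_i)\rtimes(G/L_i)$. Each element of $\Gamma$ is uniquely a product $hg$ with $h\in H$ and $g\in G$, so $\{K_i\}$ is a filtration of $\Gamma$ and $H\cap K_i=N_i$. As $\Gamma/H\cong G$ is amenable, Theorem \ref{Co} applies.
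\end{proof}

In particular we recover the examples of \cite{Khu}.

\begin{Corollary}
Let $G$ be finitely generated, residually finite and amenable, and let $n\geq2$. Every semidirect product $\mathbb{F}_n\rtimes G$ has an embeddable box space without property A.
\end{Corollary}

\begin{proof}
Let $N_1=\mathbb{F}_n$, and let $N_{i+1}$ be generated by the squares in $N_i$. These characteristic subgroups form a filtration with an embeddable box space \cite{AGS}. (The proof there works in every finite rank, as noted in \cite{Khu,AT}.) Now apply Theorem \ref{Semi}. A box space of a non-amenable group never has property A, by Guentner's theorem \cite[Proposition 11.39]{Roe}.
\end{proof}

We end by deducing the general extension theorem of \cite{Khu}, which was not needed above. A bounded geometry space has \emph{property A} if for all $R,\varepsilon>0$ there are $r>0$ and probability measures $\mu_z$, supported in the balls $B(z,r)$, such that $\|\mu_z-\mu_{z'}\|_1\leq\varepsilon$ whenever $d(z,z')\leq R$; see \cite{HR}. Such measures are obtained from the unit vectors in the definition used in \cite{Khu} by squaring their coordinates.

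\begin{Thm}\label{Ext}
Let $1\to H_i\to\Gamma_i\xrightarrow{\pi}G_i\to1$ be extensions of finite groups. Give the $\Gamma_i$ word metrics from generating sets of bounded size, the $H_i$ the restricted metrics, and the $G_i$ the quotient metrics. If $\sqcup H_i$ is embeddable and $\sqcup G_i$ has property A, then $\sqcup\Gamma_i$ is embeddable.
\end{Thm}

\begin{proof}
Define $f$ by \eqref{f}. If $x$ and $y$ lie in one coset of $H_i$, then $|f(x)-f(y)|$ lies between $\rho_-(d(x,y))$ and $\rho_+(d(x,y))$. If they lie in different cosets, it is at least $d(x,y)$. In particular (b) holds.

Given $\varepsilon$, take $r$ and $\mu_g$ from property A with $R=1$. For $g\in G_i$, move any mass of $\mu_g$ lying outside $G_i$ to $e_i$. This keeps the support in $B(g,r)$ and does not increase $\ell^1$ distances between the measures of points of $G_i$. Let $B$ bound the cardinalities of the $r$-balls in all the $G_i$, and fix an integer $k\geq2B/\varepsilon$. As in \cite{HR}, round each weight up or down to a multiple of $1/k$, keeping total mass $1$. Each measure changes by at most $\varepsilon/2$, so now $\|\mu_g-\mu_{g'}\|_1\leq2\varepsilon$ for $g,g'\in G_i$ with $d(g,g')\leq1$.

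For $x\in\Gamma_i$ and $g\in G_i$, let $x_g$ be a point of $\pi^{-1}(g)$ nearest to $x$, so that $d(x,x_g)=d(\pi(x),g)$. Attach to $x$ the $k$-cloud consisting of $k\mu_{\pi(x)}(g)$ copies of $f(x_g)$ for each $g\in G_i$. Every $x_g$ that occurs is within $r$ of $x$, so (b) gives condition (2) of Proposition \ref{Clouds}. If $x$ and $y$ are adjacent, match copies of $f(x_g)$ with copies of $f(y_g)$. This produces
\[
k\sum_{g\in G_i}\min\{\mu_{\pi(x)}(g),\mu_{\pi(y)}(g)\}\geq(1-\varepsilon)k
\]
pairs. In each of them $x_g$ and $y_g$ lie in one coset and are at most $2r+1$ apart. So condition (1) holds for any $C>\rho_+(2r+1)$.
\end{proof}

\end{document}
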